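\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{a4wide,enumitem,parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{question}{Question}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Gl}{{\rm GL}}
\newcommand{\Id}{{\rm Id}}
\renewcommand{\Im}{\operatorname{Im}}

\title{$R_\infty$--property for finite index subgroups of a Heisenberg-type group over the Gaussian integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

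\begin{document}
\maketitle

\begin{abstract}
The Reidemeister number of an automorphism $\varphi$ of a group $G$ counts the orbits of the action $h\cdot g=hg\varphi(h)^{-1}$ of $G$ on itself. If this number is infinite for all $\varphi$, then $G$ has the $R_\infty$--property. By a theorem of Lathouwers and Witdouck, a finitely generated torsion-free 2-step nilpotent group can lack this property while having, for each $n\geq 2$, a subgroup of index $n$ that possesses it. We give a self-contained proof of about one page, using a group of $4\times 4$ matrices over $\Z[i]$ of Hirsch length 9. We also give an elementary proof of their theorem on groups associated to edge-weighted graphs.
\end{abstract}

\section{Introduction}

For an automorphism $\varphi$ of a group $G$, the orbits of the action $h\cdot g=hg\varphi(h)^{-1}$ are called the \textit{$\varphi$-conjugacy classes}, and their number is written $R(\varphi)$. The group has the \textit{$R_\infty$--property} if $R(\varphi)=\infty$ for every $\varphi\in\Aut(G)$. Two groups are \textit{abstractly commensurable} if they have isomorphic subgroups of finite index. We are concerned with the following question from \cite{LW24}.

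\begin{question}
If two finitely generated torsion-free nilpotent groups are abstractly commensurable and one of them has the $R_\infty$--property, must the other have it too?
\end{question}

Lathouwers and Witdouck showed that the answer is no. Their counterexample has Hirsch length 17 and comes from a graph with weights on its edges. To control its automorphisms, they combine the description of the automorphism group of a graph Lie algebra \cite{DM05,DM23} with Smith normal forms and the conjugacy theorem for reductive subgroups of a linear algebraic group. Their main result is the following.

\begin{theorem}[{\cite[Theorem 1.2]{LW24}}]\label{thm:main}
There are finitely generated torsion-free 2-step nilpotent groups $G$ without the $R_\infty$--property such that, for every integer $n\geq2$, some subgroup of index $n$ in $G$ has the $R_\infty$--property.
\end{theorem}

We show that one can take
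\[
G=\left\{\begin{pmatrix}1&0&x_1&z_1\\0&1&x_2&z_2\\0&0&1&y\\0&0&0&1\end{pmatrix}\;\middle|\; x_1\in\Z,\ \ x_2,y,z_1,z_2\in\Z[i]\right\},
\]
with the subgroup of index $n$ given by $\Im y\in n\Z$. Multiplying the entries by suitable powers of $i$ gives an automorphism of $G$ with finite Reidemeister number. In the subgroup, the units $\pm i$ are no longer values of $y$, and this forces every automorphism to have an eigenvalue 1. The complete proof is contained in sections \ref{sec:prelim} and \ref{sec:gauss}. It uses no Lie algebras, algebraic groups or graphs, and depends on no outside result. The Hirsch length of $G$ is 9. By \cite{DL24} no example has Hirsch length below 7, and we do not claim that 9 is optimal.

The example in \cite{LW24} is derived from a general statement about graphs, \cite[Theorem 6.2]{LW24}. Although Theorem \ref{thm:main} no longer needs it, we reprove all three parts of that statement by linear algebra in sections \ref{sec:graphs} and \ref{sec:graphsRinfty}. This also yields an instance of Theorem \ref{thm:main} that is a nilpotent quotient of a right-angled Artin group. In \cite[Example 6.4]{LW24} the groups with the $R_\infty$--property are constructed as overgroups of index $n$. Both of our examples exhibit subgroups of index $n$ directly.

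Several ideas come from earlier work. Destroying a finite symmetry by changing the lattice, and then finding an eigenvalue 1 among two signs and their product, is the strategy of \cite{LW24}. The Lie algebra of $G$ is a rational form of the complex Lie algebra of the path on five vertices. Such forms are classified in \cite{DW22}, and a form over $\Q(\sqrt2)$ for the path on four vertices appears at the end of \cite[Section 3]{LW24}. What we add is the choice of $G$ and the argument with units in Proposition \ref{prop:Nn}. The sources for the graph arguments are indicated where they are used.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a group with a central characteristic subgroup $C$ such that $C$ and $G/C$ are free abelian of finite rank. We write both additively. The commutator induces an alternating bilinear map $G/C\times G/C\to C$. Each $\varphi\in\Aut(G)$ induces automorphisms $\varphi_1$ of $G/C$ and $\varphi_2$ of $C$, and
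\begin{equation}\label{eq:compatible}
\varphi_2([v,w])=[\varphi_1(v),\varphi_1(w)]\qquad\text{for all } v,w\in G/C.
\end{equation}
The following criterion is well known, see \cite{Rom11,DG14}. We include its proof.

\begin{lemma}\label{lem:eigenvalue}
We have $R(\varphi)=\infty$ if and only if $\varphi_1$ or $\varphi_2$ has an eigenvalue $1$.
\end{lemma}
\begin{proof}
For $f\in\Aut(\Z^r)$, the $f$-conjugacy classes are the cosets of the image of $\Id-f$. So $R(f)=\infty$ exactly when $f$ has an eigenvalue 1. Since $R(\varphi)\geq R(\varphi_1)$, we may assume that $\varphi_1$ has no eigenvalue 1.

Fix $g\in G$. Every $\varphi$-conjugacy class lying over the class of $gC$ meets $gC$. If $h\,gc\,\varphi(h)^{-1}=gc'$ with $c,c'\in C$, then $\varphi_1$ fixes $hC$, so $h\in C$. Thus $gc$ and $gc'$ are $\varphi$-conjugate if and only if $c$ and $c'$ are $\varphi_2$-conjugate. It follows that $R(\varphi)=R(\varphi_1)R(\varphi_2)$, which proves the lemma.
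\end{proof}

\section{The \texorpdfstring{$R_\infty$}{Roo}--property and commensurability}\label{sec:gauss}

In this section we prove Theorem \ref{thm:main}.

\subsection{Definition and structure of the groups \texorpdfstring{$N_n$}{Nn}}

For an integer $n\geq1$, put
\[
C=\Z[i]\times\Z[i],\qquad X=\Z\times\Z[i]\subset C,\qquad Y_n=\Z+ni\Z\subset\Z[i].
\]
Let $N_n$ be the set $X\times Y_n\times C$ with the product
\[
(x,y,z)(x',y',z')=(x+x',\;y+y',\;z+z'+xy'),
\]
where $xy'$ is the vector $x=(x_1,x_2)$ multiplied by the scalar $y'$. Then $N_1$ is the matrix group from the introduction, and $N_n$ is a subgroup of index $n$ in $N_1$. The commutator of the two elements above is $(0,0,xy'-x'y)$. Hence the centre of $N_n$ is $\{0\}\times\{0\}\times C$, which we identify with $C$, and the commutator map on $N_n/C=X\oplus Y_n$ is
\begin{equation}\label{eq:bracket}
[(x,y),(x',y')]=xy'-x'y.
\end{equation}
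In particular, $N_n$ is finitely generated, torsion-free and 2-step nilpotent, and section \ref{sec:prelim} applies.

\subsection{Automorphisms of \texorpdfstring{$N_n$}{Nn}}

\begin{proposition}\label{prop:N1}
The group $N_1$ does not have the $R_\infty$--property.
\end{proposition}
\begin{proof}
The $\Z[i]$-linear map $D(z_1,z_2)=(-z_1,iz_2)$ maps $X$ onto itself. Since $(Dx)(iy')=iD(xy')$, the formula $\varphi(x,y,z)=(Dx,iy,iDz)$ defines an automorphism of $N_1$. It multiplies the coordinates $x_1,x_2,y,z_1,z_2$ by $-1,i,i,-i,-1$, respectively. So $\varphi_1$ and $\varphi_2$ fix no non-zero vector, and $R(\varphi)<\infty$ by Lemma \ref{lem:eigenvalue}.
\end{proof}

\begin{proposition}\label{prop:Nn}
For every $n\geq2$, the group $N_n$ has the $R_\infty$--property.
\end{proposition}
\begin{proof}
Let $\varphi\in\Aut(N_n)$.

\textit{Step 1: $\varphi_1$ preserves $X$.} Consider the subgroup $[(x,y),X\oplus Y_n]$ of $C$. By \eqref{eq:bracket}, it equals $xY_n$ if $y=0$ and contains $Xy$ if $y\neq0$. So its rank is at most 2 in the first case and at least 3 in the second. This rank is invariant under $\varphi_1$, so $\varphi_1(X)=X$. Let $\alpha$ and $\beta$ be the automorphisms that $\varphi_1$ induces on $X$ and on $(X\oplus Y_n)/X=Y_n$. Then \eqref{eq:compatible} gives
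\begin{equation}\label{eq:key}
\varphi_2(xy)=\alpha(x)\beta(y)\qquad\text{for all } x\in X,\ y\in Y_n.
\end{equation}

\textit{Step 2: $\beta(1)=\pm1$.} Put $u=\beta(1)\neq0$ and regard $X$ as a subgroup of $C$. Taking $y=1$ in \eqref{eq:key} gives $\varphi_2(X)=Xu$. Therefore
\[
\Z\;\cong\; C/X\;\cong\; C/Xu\;=\;\frac{\Z[i]}{\Z u}\times\frac{\Z[i]}{\Z[i]u}.
\]
The last factor is finite, so it must be trivial, and $u$ is a unit of $\Z[i]$. As $n\geq2$, the only units lying in $Y_n$ are $\pm1$. Hence $u=\pm1$ and $\varphi_2(X)=X$.

\textit{Step 3: three signs.} By Step 2, $\beta$ acts on $Y_n/\Z\cong\Z$ by a sign $b$, and $\varphi_2$ acts on $C/X\cong\Z$ by a sign $c$. In coordinates,
\[
\Im\beta(y)=b\,\Im y\qquad\text{and}\qquad \Im\,(\varphi_2(z))_1=c\,\Im z_1 .
\]
Put $y=ni$ in \eqref{eq:key} and take the imaginary part of the first coordinate. We get $c\,n\,x_1=b\,n\,\alpha(x)_1$, that is, $\alpha(x)_1=bc\,x_1$ for all $x\in X$. Thus $b$ and $bc$ are eigenvalues of $\varphi_1$, and $c$ is an eigenvalue of $\varphi_2$. The signs $b$, $c$ and $bc$ cannot all be $-1$, so $R(\varphi)=\infty$ by Lemma \ref{lem:eigenvalue}.
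\end{proof}

Since $N_n$ has index $n$ in $N_1$, Propositions \ref{prop:N1} and \ref{prop:Nn} prove Theorem \ref{thm:main}.

\begin{remark}
The same proof gives infinitely many examples. For $s\geq1$, let the coordinates $x_2$ and $z_2$ range over $\Z[i]^s$. The rank 3 in Step 1 becomes $2s+1$, and the finite factor in Step 2 becomes $(\Z[i]/\Z[i]u)^s$. Nothing else changes, and the resulting group has Hirsch length $4s+5$.
\end{remark}

\section{Groups associated to edge-weighted graphs}\label{sec:graphs}

The rest of the paper treats the graph theorem of \cite{LW24} and is independent of section \ref{sec:gauss}.

\subsection{Definition and structure of the groups \texorpdfstring{$G_{\Gamma(k)}$}{G(k)}}

Let $\Gamma=(V,E)$ be a finite simple graph with a total order on $V$, and let $k:E\to\{1,2,\dots\}$ be a weight function. The group $G_{\Gamma(k)}$ of \cite{LW24} is the set $\Z^V\times\Z^E$ with the product
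\[
(x,z)(x',z')=\Big(x+x',\;z+z'+\sum_{e=\{v,w\}\in E,\ v<w}k(e)\,x_vx'_w\,e\Big).
\]
For vertices $v<w$ we thus have $[v,w]=k(e)e$ if $e=\{v,w\}$ is an edge, and $[v,w]=0$ otherwise. The central subgroup $C=\Z^E$ consists of the elements having a positive power in the commutator subgroup. It is therefore characteristic, and section \ref{sec:prelim} applies.

For $k=1$ we write $G_\Gamma$. This is the largest nilpotent group of class at most 2 generated by $V$ in which non-adjacent vertices commute, so it is the 2-step nilpotent quotient of a right-angled Artin group. Multiplying each coordinate $z_e$ by $k(e)$ embeds $G_\Gamma$ in $G_{\Gamma(k)}$ with index $\prod_{e\in E}k(e)$.

Write $\Omega'(v)$ for the set of neighbours of $v$, and $\Omega(v)=\Omega'(v)\cup\{v\}$. Vertices $v$ and $w$ are equivalent if $\Omega'(v)\subset\Omega(w)$ and $\Omega'(w)\subset\Omega(v)$, that is, if exchanging them is an automorphism of $\Gamma$. The equivalence classes are the \textit{coherent components}. We let $\Gamma_0=(V_0,E_0)$ be the subgraph induced on the vertices whose coherent component has size one.

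\subsection{Automorphisms of \texorpdfstring{$G_{\Gamma(k)}$}{G(k)}}

Extend the commutator to a bilinear map $\Q^V\times\Q^V\to\Q^E$. We call $(\alpha,\gamma)\in\Gl(\Q^V)\times\Gl(\Q^E)$ a \textit{compatible pair} if $\gamma[x,y]=[\alpha x,\alpha y]$ for all $x,y$. In that case $\alpha$ preserves the function $r(x)=\dim\,[x,\Q^V]$.

We replace the structure theorem of \cite{DM05,DM23} by a weak form of it, Proposition \ref{prop:leading}, which follows from a rank count. The idea of filtering by the degrees of the vertices is used in \cite{DL23}.

\begin{lemma}\label{lem:rank}
If $v$ lies in the support of $x\in\Q^V$, then $r(x)\geq\deg v$. Equality holds if and only if $\Omega'(u)\subset\Omega(v)$ for every $u$ in the support of $x$.
\end{lemma}
\begin{proof}
Since $[x,x]=0$, the space $[x,\Q^V]$ is spanned by the vectors $[x,w]$ with $w\in V\setminus\{v\}$. The only edge at $v$ that can occur in such a vector is $\{v,w\}$, and it does occur when $w\in\Omega'(v)$. So the vectors $[x,w]$ with $w\in\Omega'(v)$ are linearly independent, and their span contains no non-zero $[x,w]$ with $w\notin\Omega(v)$. Hence $r(x)\geq\deg v$, with equality if and only if $[x,w]=0$ for all $w\notin\Omega(v)$. The latter says that no such $w$ is adjacent to a vertex in the support of $x$.
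\end{proof}

Define the degree of an edge $\{v,w\}$ as $\deg v+\deg w$. For a compatible pair $(\alpha,\gamma)$, let $\alpha_0$ and $\gamma_0$ be obtained from the matrices of $\alpha$ and $\gamma$ by keeping only the entries whose row and column have the same degree.

\begin{proposition}\label{prop:leading}
The pair $(\alpha_0,\gamma_0)$ is compatible, and $\alpha_0,\gamma_0$ have the same characteristic polynomials as $\alpha,\gamma$, respectively. Moreover, there are $\sigma\in\Aut(\Gamma_0)$ and non-zero $a_v\in\Q$ such that $\alpha_0(v)=a_v\sigma(v)$ for all $v\in V_0$.
\end{proposition}
\begin{proof}
We have $r(\alpha v)=r(v)=\deg v$. By Lemma \ref{lem:rank}, $\alpha v$ only involves vertices of degree at most $\deg v$. Hence $\gamma[v,w]=[\alpha v,\alpha w]$ only involves edges of degree at most $\deg v+\deg w$, and its part of exactly that degree is $[\alpha_0v,\alpha_0w]$. So $\alpha$ and $\gamma$ are block triangular, and their block diagonal parts $\alpha_0$ and $\gamma_0$ form a compatible pair. This proves the first claim.

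Let $x\neq0$ be supported on vertices of one degree $d$. By Lemma \ref{lem:rank}, $r(x)=d$ if and only if the support of $x$ lies in a single coherent component. Since $\alpha_0$ preserves both the degree and $r$, it maps the union of the subspaces $\Q^\lambda$ onto itself, where $\lambda$ runs over the coherent components. These subspaces are independent, so they are the maximal subspaces contained in their union. Thus $\alpha_0$ permutes them, and in particular it permutes those of dimension one. This gives the $a_v$ and a permutation $\sigma$ of $V_0$. Finally, $\gamma_0[v,w]=a_va_w[\sigma v,\sigma w]$ shows that $\sigma\in\Aut(\Gamma_0)$.
\end{proof}

\section{The \texorpdfstring{$R_\infty$}{Roo}--property for the groups \texorpdfstring{$G_{\Gamma(k)}$}{G(k)}}\label{sec:graphsRinfty}

The next result is \cite[Theorem 6.2]{LW24}, with more weight functions allowed in (ii). For the group $G_\Gamma$ itself, part (iii) is due to Witdouck \cite[Theorem 1.4]{Wit23}, whose analysis of the cycles of a graph automorphism we adapt.

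\begin{theorem}\label{thm:graphs}
Let $\Gamma=(V,E)$ be a finite simple graph.
\begin{enumerate}[label=(\roman*)]
\item If $E_0=\emptyset$, then $G_\Gamma$ does not have the $R_\infty$--property.
\item If some $e\in E_0$ has a weight that no other edge of $E_0$ has, then $G_{\Gamma(k)}$ has the $R_\infty$--property. In particular, if $E_0\neq\emptyset$ and $m\geq2$, then giving one edge of $E_0$ weight $m$ and all other edges weight $1$ yields a group with the $R_\infty$--property in which $G_\Gamma$ has index $m$.
\item If $\Gamma=\Gamma_0$ and $E\neq\emptyset$, then every finitely generated torsion-free 2-step nilpotent group abstractly commensurable with $G_\Gamma$ has the $R_\infty$--property.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The polynomials $t^2-t-1$ and $t^3-t-1$ are irreducible, and the inverses of their roots have minimal polynomials $t^2+t-1$ and $t^3+t^2-1$. So if $S$ denotes the set of their five roots, then $\pm1\notin S$ and $\rho\rho'\neq1$ for all $\rho,\rho'\in S$. Define $\alpha\in\Gl(\Z^V)$ to be $-1$ on $V_0$ and, on each coherent component of size at least 2, a block sum of companion matrices of these two polynomials.

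If distinct vertices $v\in\lambda$ and $w\in\mu$ are non-adjacent, then no edge joins the coherent components $\lambda$ and $\mu$ (possibly equal), so $[\alpha v,\alpha w]=0$. Hence $G_\Gamma$ has an endomorphism $\varphi$ with $\varphi_1=\alpha$. As commutators generate $\Z^E$, the map $\varphi_2$ is onto and thus bijective, so $\varphi$ is an automorphism.

The commutator maps $\bigoplus\Q^\lambda\otimes\Q^\mu$ equivariantly onto $\Q^E$, where the sum runs over the pairs of coherent components joined by an edge. Since $E_0=\emptyset$, no such pair consists of two singletons. So every eigenvalue of $\varphi_2$ has the form $-\rho$ or $\rho\rho'$ with $\rho,\rho'\in S$, while those of $\varphi_1$ lie in $S\cup\{-1\}$. By Lemma \ref{lem:eigenvalue}, $R(\varphi)<\infty$.

(ii) Let $\varphi\in\Aut(G_{\Gamma(k)})$ and apply Proposition \ref{prop:leading} to $(\alpha,\gamma)=(\varphi_1,\varphi_2)$. The matrices $\alpha_0$ and $\gamma_0$ are integral with determinant $\pm1$, so a column of either with only one non-zero entry has that entry equal to $\pm1$. Writing $e=\{v,w\}$, we get $a_v,a_w=\pm1$ and
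\[
k(e)\,\gamma_0(e)=\pm[\sigma v,\sigma w]=\pm k(\sigma e)\,\sigma e .
\]
Thus $k(\sigma e)=k(e)$, which forces $\sigma e=e$. So $\alpha_0$ acts on the plane spanned by $v$ and $w$ by a signed permutation matrix $P$, and $\gamma_0(e)=\det(P)\,e$. If $\det P=1$, then $\gamma_0$ has an eigenvalue 1. Otherwise $P$ is a reflection and $\alpha_0$ has an eigenvalue 1. In both cases $R(\varphi)=\infty$.

(iii) Let $N$ be such a group, and let $C$ consist of the elements having a positive power in $[N,N]$. Then $C$ is central and characteristic, and $C$ and $N/C$ are free abelian of finite rank. If $N'$ has finite index in $N$, then $[N',N']$ has finite index in $[N,N]$ by bilinearity. So passing to $N'$ does not change the commutator map after tensoring with $\Q$. Consequently, each $\varphi\in\Aut(N)$ gives a compatible pair $(\alpha,\gamma)$ for $\Gamma$, with $\alpha$ conjugate to a matrix in $\Gl(\Z^V)$. We apply Proposition \ref{prop:leading} and show that $\alpha_0$ or $\gamma_0$ fixes a non-zero vector.

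Let $p(v)$ be the length of the cycle of $\sigma$ through $v$. Then $v$ is an eigenvector of $\alpha_0^{p(v)}$. Its eigenvalue is a rational eigenvalue of $\alpha^{p(v)}$, hence $\pm1$. If it is $1$, then $\alpha_0$ fixes $\sum_{j=0}^{p(v)-1}\alpha_0^jv\neq0$. So we may assume that $\alpha_0^{p(v)}v=-v$ for all $v\in V$.

Let $L$ be the order of $\sigma$, and let $W$ be the set of vertices $v$ with $L/p(v)$ odd. We claim that $W$ contains an edge. If $L$ is odd, then $W=V$. If $L$ is even, then $W$ is the non-empty set of vertices moved by $\tau=\sigma^{L/2}$. If $W$ contained no edge, $\tau$ would fix all neighbours of any $v\in W$. The distinct vertices $v$ and $\tau v$ would then have the same neighbours, contradicting $\Gamma=\Gamma_0$.

Take an edge $e=\{v,w\}\subset W$, and let $\ell$ be the length of its orbit under $\sigma$, so that $\ell$ divides $L$. If $\sigma^\ell$ fixes $v$ and $w$, then $\ell/p(v)$ and $\ell/p(w)$ are odd integers, so $\alpha_0^\ell=-\Id$ on the plane spanned by $v$ and $w$. If $\sigma^\ell$ exchanges them, then $p(v)=p(w)=2\ell$, so $\alpha_0^\ell$ has square $-\Id$ on this plane. In both cases its determinant on the plane is 1. Hence $\gamma_0^\ell e=e$, and $\gamma_0$ fixes $\sum_{j=0}^{\ell-1}\gamma_0^je\neq0$.
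\end{proof}

We end with an instance of Theorem \ref{thm:main} among the groups $G_\Gamma$. Its graph is the one from \cite[Example 6.4]{LW24} with two leaves removed.

\begin{example}
Let $\Gamma$ be the tree consisting of a path $v_1,v_0,v_2$ and two leaves $u_j,w_j$ attached to $v_j$, for $j=1,2$. The assignment
\[
v_0\mapsto -v_0,\qquad v_1\mapsto v_2\mapsto -v_1,\qquad u_1\mapsto u_2\mapsto w_1\mapsto w_2\mapsto -u_1
\]
is a graph automorphism up to signs, so it lifts to some $\varphi\in\Aut(G_\Gamma)$. The characteristic polynomials of $\varphi_1$ and $\varphi_2$ are $(t+1)(t^2+1)(t^4+1)$ and $(t^2+1)(t^4+1)$, so $R(\varphi)<\infty$.

For $n\geq2$, the elements of $G_\Gamma$ whose $v_1$-coordinate is divisible by $n$ form a subgroup of index $n$. Dividing that coordinate by $n$ identifies this subgroup with $G_{\Gamma(k)}$, where the three edges at $v_1$ have weight $n$ and the others have weight 1. The graph $\Gamma_0$ is the path $v_1,v_0,v_2$, whose edges have the distinct weights $n$ and $1$. By Theorem \ref{thm:graphs}(ii), the subgroup has the $R_\infty$--property.
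\end{example}

\end{document}
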